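# Randomization Inference with Sample Attrition under Equilibrium Spillovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests and bounds based on monotone missingness assume that whether a unit is observed depends only on its own treatment. This is doubtful when workers compete for jobs or students drop out together. We show that the assumption is not needed. It is enough that treating a unit that is observed anyway changes nobody's missingness. This condition covers efficient allocation under arbitrary constraints, dropout cascades, and participation games with a unique equilibrium, on unknown networks and with spillovers of any size. In Bernoulli experiments it yields randomization tests that are valid in finite samples, conditionally on who is observed. It also yields simultaneous confidence bounds for average and quantile effects, and the bound for the average attains the Zhang–Rubin–Lee bound at the root-$n$ rate. We extend these results to complete and stratified randomization and to arbitrary selection among $\Gamma$ equilibria. With $G$ strata of comparable size, the smallest detectable departure from the null has order $\sqrt{(1+G+\log\Gamma)/n}$. In particular, consistent testing is impossible in matched pairs. Monotonicity in a unit's own treatment alone is shown to be almost useless under every design.

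## 1. Introduction

Randomization tests require little beyond the assignment mechanism, but they do require outcomes, and most field experiments lose some. Li, Sheng and Yu (2025), henceforth LSY, showed how to retain finite-sample validity when this loss is informative. Their assumption-free test parallels the bounds of Horowitz and Manski (2000) and can be uninformative: in their Job Corps analysis, the confidence interval is the whole real line. They obtain informative intervals from monotone missingness, the assumption behind the trimming bounds of Zhang and Rubin (2003) and Lee (2009).

As usually stated, monotone missingness includes the stable unit treatment value assumption (SUTVA): whether a unit is observed depends only on its own assignment. LSY note that their assumption-free test does not need SUTVA for missingness. Their monotone procedures rely on it, as do the trimming bounds. Yet it is doubtful in the best-known application of these methods. Wages are observed only for those who find work, and Crépon et al. (2013) found that job placement assistance helps its recipients partly at the expense of other job seekers. Once missingness depends on the whole assignment vector, the always-observed stratum is no longer a fixed set of units, and the usual arguments do not apply.

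Do trimming bounds survive such spillovers? Can inference remain valid in finite samples when nothing is known about who affects whom? Does the answer depend on the design? This paper answers all three questions.

Our starting point is a restatement of monotonicity: *treating a unit that is observed anyway changes nobody's missingness*. Under SUTVA this is the usual assumption. Without SUTVA it allows a single assignment to change the missingness of the entire sample. We show that in a Bernoulli experiment, given who is observed, the assignments of the observed units are stochastically larger than independent coin flips. This gives a large class of valid conditional tests, and the assumption is also necessary for their validity (Theorem 1).

We then treat designs that fix the number of treated units, where conditional validity is impossible. A combinatorial correlation inequality gives unconditional validity. For complete randomization the critical value grows by only a constant factor. The same theorem covers multiple equilibria and two-sided matching markets (Theorem 2). It leads to simultaneous confidence bounds for the average effect and for all quantiles of individual effects (Theorem 3). Matching lower bounds show that the dependence on the numbers of strata and equilibria has the right order (Theorem 4).

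The paper relates to three literatures. The first concerns inference under attrition. Besides LSY, Chang and Yu (2026) give a test that is finite-sample valid for the sharp null and asymptotically valid for the always-observed average effect. Ferman, Siqueira and Possebom (2026) study Lee bounds under stratification. These papers assume no interference in selection. To our knowledge, ours are the first trimming bounds and tests that allow it without knowledge of its structure. Our treatment of bounded nulls and quantiles follows Caughey et al. (2023). Du and Li (2026) use the Kolmogorov–Smirnov statistic to obtain sharp quantile bounds.

The second concerns interference. Conditional randomization tests typically use a known network or exposure mapping (Athey, Eckles and Imbens, 2018; Basse, Feller and Toulis, 2019; Huang, Li and Toulis, 2025). Work on unknown or equilibrium interference gives asymptotic inference with observed outcomes (Sävje, Aronow and Hudgens, 2021; Munro, Kuang and Wager, 2025; Menzel, 2025). Sävje et al. already observed that fixing the number treated can reduce robustness. Analyses of noncompliance often allow interference in outcomes but exclude it from take-up, the analogue of our missingness indicator (Kang and Imbens, 2016; Owusu and Avila Márquez, 2026).

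The third supplies our tools. Our assumption is a one-sided form of Maskin (1999) monotonicity, and is related to non-bossiness (Satterthwaite and Sonnenschein, 1981). The shape of the set on which a given profile is an equilibrium is familiar from entry games (Tamer, 2003). The proofs use the inequality of Harris (1960) and the chain map of Greene and Kleitman (1976).

## 2. Framework and notation

### 2.1. Potential outcomes, potential missingness, and treatment assignment

There are $n$ units. For an assignment $z\in\{0,1\}^n$, let $Y_i(z)$ be the outcome of unit $i$. Let $M_i(z)=1$ if that outcome is observed and $M_i(z)=0$ otherwise. We call $M(z)\in\{0,1\}^n$ the *response pattern*. SUTVA holds if $Y_i(z)$ and $M_i(z)$ depend only on $z_i$, in which case we write $Y_i(0),Y_i(1),M_i(0),M_i(1)$. The $j$th unit vector is $e_j$.

Let $Z$ be the realized assignment, $M=M(Z)$ and $Y_i=Y_i(Z)$. The observed set $\mathcal S=\{i:M_i=1\}$ has size $s$. It consists of the observed treated units $\mathcal T$ and the observed controls $\mathcal C$, of sizes $n_{11}$ and $n_{01}$.

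### 2.2. Design-based inference and treatment assignment mechanism

The functions $Y_i(\cdot)$ and $M_i(\cdot)$ are fixed, and only $Z$ is random. Fix $p\in(0,1)$ and put $q=1-p$. We consider three designs.

- In the *Bernoulli randomized experiment* (BRE), the $Z_i$ are independent Bernoulli$(p)$ variables. We set $G=0$.
- In the *completely randomized experiment* (CRE), a uniformly random set of $np$ units is treated. We set $G=1$.
- In the *stratified experiment*, there are $G$ strata of sizes $n_1,\dots,n_G$. Independent CREs treat $n_gp$ units in stratum $g$. Matched pairs have $G=n/2$.

Throughout, $\xi$ denotes an independent draw from the BRE, and $\alpha\in(0,1)$.

## 3. Missingness mechanisms

### 3.1. Monotone missingness with spillovers

**Assumption 1 (Monotone missingness with spillovers).** If $z_j=0$ and $M_j(z)=1$, then $M(z+e_j)=M(z)$.

Under SUTVA, this says that $M_j(1)\ge M_j(0)$. In general it leaves unrestricted what happens when a missing unit is treated. Monotonicity in the opposite direction is handled by switching the treatment labels.

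**Example 1 (Competition for places).** Suppose $M(z)$ maximizes
$$\sum_i m_iw_i(z_i)+B(m)$$
over an arbitrary feasible set of patterns $m$. Here $w_i(1)\ge w_i(0)$, the function $B$ is arbitrary, and ties are broken by a fixed order. This describes jobs going to the best applicants, or a labor market in which training adds the same surplus at every employer. It also describes a survey firm allocating a fixed budget. Treating $j$ raises the value of all patterns with $m_j=1$ by the same amount and leaves the others unchanged. A selected pattern with $m_j=1$ therefore stays selected, and Assumption 1 holds.

**Example 2 (Peer effects).** Suppose $M(z)$ solves $m_i=f_i(z_i,m_{-i})$ for all $i$, where the $f_i$ are arbitrary binary functions with $f_i(1,\cdot)\ge f_i(0,\cdot)$. A solution at $z$ with $m_j=1$ remains a solution when $j$ is treated. So Assumption 1 holds whenever solutions are unique. This includes waiting lists and fieldwork that adapts to earlier responses.

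It also holds for cascades, in which each $f_i$ is nondecreasing and the smallest solution is selected. The smallest solution cannot decrease when $j$ is treated. It cannot increase either, because the old solution is still available.

### 3.2. Multiple equilibria and market cutoffs

**Assumption 2 ($\Gamma$-monotone missingness).** There are sets of patterns $\mathcal E(z)$, with $M(z)\in\mathcal E(z)$ and $|\mathcal E(z)|\le\Gamma$, such that
$$m\in\mathcal E(z),\quad z_j=0,\quad m_j=1\qquad\Longrightarrow\qquad m\in\mathcal E(z+e_j).$$

The analyst specifies only the number $\Gamma$. The case $\Gamma=1$ is Assumption 1, and $\Gamma=2^n$ imposes no restriction. In Example 2, taking $\mathcal E(z)$ to be the set of solutions allows any selection among at most $\Gamma$ equilibria. The selection rule may depend on all assignments and outcomes.

**Example 3 (Two-sided matching).** There are $d$ employers, each with a cutoff. A worker is employed if her score reaches the cutoff of some employer she finds acceptable, and training does not lower scores. Stable matchings have this form (Azevedo and Leshno, 2016). Let the cutoffs depend on $z$ in any way, and let $\mathcal E(z)$ collect the patterns produced at $z$ by all possible cutoffs. Then Assumption 2 holds with $\Gamma=(n+1)^d$. Here training an already employed worker may displace someone else.

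### 3.3. Outcomes and null hypotheses

Outcomes may depend arbitrarily on who participates.

**Assumption 3.** There are real-valued functions $y_i$ such that $Y_i(z)=y_i(z_i,M(z))$ whenever $M_i(z)=1$.

Define $\tau_i=y_i(1,M)-y_i(0,M)$ for $i\in\mathcal S$. Under Assumption 1, an observed control has $\tau_i=Y_i(Z+e_i)-Y_i(Z)$. This is the effect of treating that unit with all other assignments held fixed.

For $\delta\in\mathbb R^n$, the sharp null $H_\delta$ states that $y_i(1,m)-y_i(0,m)=\delta_i$ for all $m$ and all $i$ with $m_i=1$. The bounded null $H_{\preccurlyeq\delta}$ replaces equality by $\le$. For $i\in\mathcal S$, write
$$V_i=y_i(1,M),\qquad \hat Y_i=Y_i+(1-Z_i)\delta_i$$
for the true and imputed treated outcomes.

**Remark 1.** The proofs are unchanged if, in Assumptions 1–3, the pattern is replaced by any finite-valued state that determines it. In Example 3 the state can include the cutoffs, each rounded to the $2n$ possible scores. Wages may then depend on the cutoffs, with $\Gamma=(2n+1)^d$. To test for no direct effect, the state can consist of the pattern and all observed outcomes. This permits arbitrary peer effects in outcomes, provided that missingness is monotone in own treatment and a unit whose own record is unchanged affects no one else.

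## 4. A conditional randomization test for the sharp null

Let $t(a,y)$ be a statistic of $a\in\{0,1\}^{\mathcal S}$ and $y\in\mathbb R^{\mathcal S}$ that is nonincreasing in each coordinate of $a$. It may also depend on $\mathcal S$ and on covariates. One example sums, over the controls, nonnegative scores that decrease with the rank of the outcome. Define
$$\hat p=\mathbb P_\xi\{t(\xi_{\mathcal S},\hat Y)\ge t(Z_{\mathcal S},\hat Y)\}.\tag{1}$$
In this section only, the treatment probabilities of $Z$ and $\xi$ may vary across units.

**Theorem 1.**

(a) *Under a BRE and Assumption 1, the conditional law of $Z_{\mathcal S}$ given $M$ is stochastically larger than the law of $\xi_{\mathcal S}$. If Assumption 3 and $H_\delta$ also hold, then $\mathbb P(\hat p\le\alpha\mid M)\le\alpha$ for every $\alpha$ and every such statistic.*

(b) *If Assumption 1 fails, then this conditional validity fails for some BRE, some such statistic, and $\alpha=1/2$.*

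The reason for (a) is that the event $\{M=m\}$ survives treating more of the observed units. Conditioning on it can only make their treatment more likely. Selection may thus produce an excess of treated units among the low outcomes, but it cannot systematically produce an excess of controls.

The test needs no network information and no preliminary confidence interval for the missingness types. Under the null, $\hat Y$ is fixed given $M$. The statistic may therefore use scores fitted to the imputed outcomes and covariates without sample splitting.

**Remark 2.** Under SUTVA one can analyze a BRE as a CRE by conditioning on the number treated. That step is unavailable here. Take any nonempty set $\mathcal B$ of assignments with $np$ treated units. Let everyone respond if $z\ge z'$ for some $z'\in\mathcal B$, and let no one respond otherwise. Assumption 1 holds. Yet in the CRE, given full response, $Z$ is uniform on the arbitrary set $\mathcal B$. So no nontrivial conditional test exists.

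## 5. Randomization tests for bounded nulls under the three designs

We now use a one-sided Kolmogorov–Smirnov statistic. For $y\in\mathbb R^{\mathcal S}$, let
$$D(y)=\max_{-\infty\le u<\infty}\Big[\,p\,\#\{i\in\mathcal C:y_i\le u\}-q\,\#\{i\in\mathcal T:y_i\le u\}\Big].\tag{2}$$
It is large when controls are over-represented among the low observed outcomes. Its reference distribution is that of the maximum of a random walk:
$$Q_s(x)=\mathbb P\Big\{\max_{0\le l\le s}\sum_{i=1}^l(p-\xi_i)\ge x\Big\}.$$
This is computed by a standard recursion in $O(s^2)$ operations.

Let $\kappa_n=\mathbb P\{\mathrm{Bin}(n,p)=np\}$. For $x\ge0$, define the nonincreasing function
$$h_s(x)=\begin{cases}
Q_s(x)&\text{in the BRE},\\[4pt]
\displaystyle\min_{J\in\mathbb Z,\ 0\le J\le x}\ \frac{2\,Q_s(x-J)}{(J+1)\kappa_n}&\text{in the CRE},\\[10pt]
7^G\exp\!\big\{-2\big(x-\tfrac32\sqrt{Gn}\big)_+^2/n\big\}&\text{in the stratified experiment}.
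\end{cases}$$
The critical value is $c=\inf\{x\ge0:\Gamma h_s(x)\le\alpha\}$.

**Theorem 2.** *Suppose Assumptions 2 and 3 hold, and consider any of the three designs.*

(a) *$\mathbb P\{\Gamma h_s(D(V))\le\alpha\}\le\alpha$, and hence $\mathbb P\{D(V)\le c\}\ge1-\alpha$.*

(b) *$\min\{1,\Gamma h_s(D(\hat Y))\}$ is a valid p-value for $H_{\preccurlyeq\delta}$.*

(c) *The critical value satisfies*
$$c\le\sqrt{\tfrac s2\log\tfrac\Gamma\alpha}\ \text{ in the BRE},\qquad c\le\sqrt{npq}+\sqrt{\tfrac s2\log\tfrac{6\Gamma}\alpha}\ \text{ in the CRE},$$
*and, in all three designs,*
$$c\le\tfrac52\sqrt{n\{G+\log(\Gamma/\alpha)\}}.\tag{3}$$

*In the BRE with $\Gamma=1$, parts (a) and (b) hold conditionally on $M$.*

A CRE is a BRE conditioned on an event of probability $\kappa_n\asymp n^{-1/2}$. Bounding its error by the BRE error divided by $\kappa_n$ would give a critical value of order $\sqrt{n\log n}$. The factor $J+1$ removes this loss. Each assignment at which the test rejects can be extended to $J+1$ assignments that have the same response pattern, nearly the same statistic, and different numbers of treated units. Only one of them lies in the support of the CRE. Lemma A3 makes this precise.

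## 6. Confidence bounds for average and quantile effects

We bound the effects on the observed controls. These units form a random set, so our bounds are prediction bounds. Under Assumption 1, each of them would also be observed if treated.

Let $\tau_{(1)}\le\dots\le\tau_{(n_{01})}$ be their sorted effects and $\bar\tau$ their average effect. Write $Y^{\mathrm t}_{(j)}$ and $Y^{\mathrm c}_{(j)}$ for the order statistics of the observed treated and control outcomes. Let $\bar Y^{\mathrm c}$ be the mean observed control outcome, and let $T(u)=\#\{i\in\mathcal T:Y_i\le u\}$. When the $y_i$ take values in $[\underline y,\overline y]$, define
$$\Lambda=\overline y-\int_{\underline y}^{\overline y}\min\Big\{1,\frac{q\,T(u)}{p\,n_{01}}\Big\}\,du-\bar Y^{\mathrm c}.\tag{4}$$
If $n_{01}/q\le n_{11}/p$, the first two terms give the mean of the lowest fraction $(n_{01}/q)/(n_{11}/p)$ of the observed treated outcomes. Thus $\Lambda$ is the sample Zhang–Rubin–Lee lower bound.

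**Theorem 3.** *Under the conditions of Theorem 2, put $r_j=\lceil(pj-c)/q\rceil$. With probability at least $1-\alpha$, the following statements hold simultaneously.*

(a) *For all $1\le j\le k\le n_{01}$ with $r_j\ge1$, we have $r_j\le n_{11}$ and*
$$\tau_{(k)}\ge Y^{\mathrm t}_{(r_j)}-Y^{\mathrm c}_{(n_{01}-k+j)}.$$

(b) *If the $y_i$ take values in $[\underline y,\overline y]$ and $n_{01}\ge1$, then*
$$\bar\tau\ge\Lambda-\frac{(\overline y-\underline y)\,c}{p\,n_{01}}.$$

*In the BRE with $\Gamma=1$, the probability statement holds conditionally on $M$.*

Upper bounds follow by changing the sign of the outcome. Part (a) needs no bound on the outcomes. With $c=0$ it is the bound of Makarov (1982) applied to the trimmed sample.

Suppose that $n_{01}$ is of order $n$. In the BRE or CRE with fixed $\Gamma$, the margin in (b) is $O(n^{-1/2})$. In Example 3 it is $O(\sqrt{d\log n/n})$. So the trimming bound, which is sharp under SUTVA (Lee, 2009), continues to hold in these models without widening in the limit.

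**Remark 3.** Under SUTVA and monotone missingness, in the BRE or CRE, $\mathcal C$ is a simple random sample from the always-observed stratum, given its size. By Hoeffding's inequality, subtracting a further $(\overline y-\underline y)\sqrt{2\log(1/\beta)/n_{01}}$ in (b) bounds the average effect in that stratum with confidence $1-\alpha-\beta$.

## 7. Sharpness of the tests

To measure the cost of robustness, we evaluate power at populations that do satisfy SUTVA. For such a population, define
$$F_z(u)=\frac1n\#\{i:M_i(z)=1,\ Y_i(z)\le u\},\qquad \Delta=\sup_u\{F_0(u)-F_1(u)\}.$$
Monotone missingness and $H_{\preccurlyeq0}$ together imply that the gap $\Delta$ is zero. Tests in this section may be randomized.

**Theorem 4.**

(a) *The level-$\alpha$ test of $H_{\preccurlyeq0}$ in Theorem 2 has power at least $1-\beta$ at every SUTVA population with*
$$pq\sqrt n\,\Delta>\tfrac52\sqrt{G+\log(\Gamma/\alpha)}+\sqrt{\tfrac12\log(1/\beta)}.$$

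*Conversely, consider any test that has level $\alpha$ for $H_0$ under Assumptions 2 and 3.*

(b) *Under any design, its power is at most $11\alpha$ at some SUTVA population with no attrition and $\Delta\ge1/(2\sqrt n)$.*

(c) *Let $96\le K\le n$. Suppose that either $\Gamma\ge2^K$, or the design has $K$ strata, each of size at least $n/(2K)$. Then its power is at most $2\alpha$ at some SUTVA population with $M_i(0)=M_i(1)$ for all $i$ and $\Delta\ge\frac1{10}\sqrt{K/n}$.*

Fix $p$, a level $\alpha<1/11$ and a target power in $(11\alpha,1)$. For strata of comparable size, the smallest uniformly detectable gap then has order
$$\min\Big\{1,\ \sqrt{\frac{1+G+\log\Gamma}{n}}\Big\}.$$
In the BRE and CRE under Assumption 1, this is the same rate as with no attrition at all. In matched pairs, some gaps of constant size cannot be detected, even under Assumption 1. The reason is simple. Suppose both members of a pair respond exactly when the member with the higher outcome is treated. Then every observed pair displays a positive effect.

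The next result shows that a positive gap is the right criterion for detectability.

**Proposition 1.** *Let the units be drawn independently from a distribution satisfying SUTVA, and compute $\Delta$ from that distribution. If $\Delta>0$ and $G+\log\Gamma=o(n)$, the test in Theorem 2 is consistent. If $\Delta=0$, every test with level $\alpha$ for $H_{\preccurlyeq0}$ under SUTVA and monotone missingness rejects with probability at most $\alpha$.*

Finally, one might hope to assume only that treatment never causes the treated unit itself to go missing. This gains at most a factor of two in level over assuming nothing.

**Proposition 2.** *Fix any design, and consider the null that $Y_i(z)$ does not depend on $z$ for any $i$. Suppose a test has level $\alpha$ for all mechanisms satisfying $M_i(z+e_i)\ge M_i(z)$ whenever $z_i=0$. Then it has level $2\alpha$ for all missingness mechanisms. If the design fixes the number treated, it has level $\alpha$ for all of them.*

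## 8. Discussion

Inference under monotone missingness does not require units to drop out independently of each other's treatment. Under Assumption 1, a Bernoulli design gives conditional validity with no correction. Complete randomization costs a constant factor in the critical value, and fine stratification can make inference impossible. This argues for Bernoulli assignment, or few strata, when attrition may spill over. When Assumption 1 is in doubt, $\Gamma$ serves as a sensitivity parameter: a p-value $\hat p$ from Theorem 2 with $\Gamma=1$ remains significant for all $\Gamma\le\alpha/\hat p$.

The results have two limitations. They concern direct effects on units that are observed under control, and do not bound the total effect of scaling up a program. Also, Theorem 4 determines rates and not constants. When SUTVA is credible, the tests of LSY may be more powerful against particular alternatives. Finding the optimal constant for the CRE remains open.

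---

# Supplementary Material

## A1. Useful lemmas

A set of binary vectors is *increasing* if it is closed under changing a 0 to a 1. It is *decreasing* if its complement is increasing.

**Lemma A1 (Harris, 1960).** *If $\xi$ has independent binary coordinates, $A$ is increasing and $B$ is decreasing, then $\mathbb P(\xi\in A\cap B)\le\mathbb P(\xi\in A)\,\mathbb P(\xi\in B)$.*

**Lemma A2 (Standard bounds).** *Let $x\ge0$.*

(i) *For $s\ge1$, $Q_s(x)\le e^{-2x^2/s}$ (Hoeffding, 1963, maximal form).*

(ii) *If $w_i\in[0,1]$, then $\mathbb P\{\sum_iw_i(Z_i-p)\ge x\}\le e^{-2x^2/n}$ under each of the three designs (Hoeffding, 1963, with his Theorem 4 applied within strata).*

(iii) *If $f$ is a function of at most $n$ independent variables and changes by at most 1 when one of them changes, then $\mathbb P(f\ge\mathbb Ef+x)\le e^{-2x^2/n}$ (McDiarmid, 1989).*

(iv) *A binomial variable $X$ satisfies $\mathbb P(X\ge\lfloor\mathbb EX\rfloor)\ge1/2$ and $\mathbb P(X\le\lceil\mathbb EX\rceil)\ge1/2$ (Kaas and Buhrman, 1980).*

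(v) *If $kp$ is a positive integer, then $\kappa_k\ge(8kpq)^{-1/2}$ (Cover and Thomas, 2006, Lemma 17.5.1).*

By (v), the integer $J=\lfloor\sqrt{kpq}\rfloor$ satisfies
$$\frac{2}{(J+1)\kappa_k}\le2\sqrt8<6.\tag{A1}$$

The following correlation inequality is the key step for designs with fixed numbers of treated units. It is proved in Section A3.

**Lemma A3.** *Let $\xi$ have independent Bernoulli$(p)$ coordinates, partitioned into ordered blocks $I_1,\dots,I_L$. For a binary vector $a$, let $R_g(a)$ be the largest partial sum of $p-a_i$ along $I_g$, including the empty sum. Let $A$ be increasing, let $k_g$ and $J_g\ge0$ be integers, and let $x\in\mathbb R$. Define*
$$E=\Big\{a\in A:\ \sum_{i\in I_g}a_i=k_g\ \text{ and }\ R_g(a)\ge J_g\ \text{ for all }g,\quad \sum_gR_g(a)\ge x\Big\}.$$
*Then*
$$\mathbb P(\xi\in E)\le\Big(\prod_{g=1}^L\frac2{J_g+1}\Big)\,\mathbb P(\xi\in A)\ \mathbb P\Big\{\sum_gR_g(\xi)\ge x-\sum_gJ_g\Big\}.$$

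## A2. Proofs of the main results

For a pattern $m$, write $S_m=\{i:m_i=1\}$.

**Proof of Theorem 1.** (a) Fix $m$ and a value $z'$ of the assignments outside $S_m$ that is compatible with $M=m$. By Assumption 1, the set
$$A=\{a\in\{0,1\}^{S_m}:M(a,z')=m\}$$
is increasing. Given $M=m$ and $z'$, the vector $Z_{S_m}$ has the law of $\xi_{S_m}$ conditioned on $A$. Applying Lemma A1 and averaging over $z'$ gives
$$\mathbb P(Z_{S_m}\in B\mid M=m)\le\mathbb P(\xi_{S_m}\in B)\qquad\text{for every decreasing }B.\tag{A2}$$
This is the claimed stochastic ordering.

Under $H_\delta$ and on $\{M=m\}$, the vector $\hat Y$ equals the fixed vector $v=(y_i(1,m))_{i\in S_m}$. Let
$$B=\big\{a:\mathbb P\{t(\xi_{S_m},v)\ge t(a,v)\}\le\alpha\big\}.$$
This set is decreasing because $t$ is nonincreasing in $a$. It has probability at most $\alpha$ under $\xi$, as for any p-value. Now apply (A2).

(b) Choose $z$ and $j$ with $z_j=0$, $M_j(z)=1$ and $M(z+e_j)\ne M(z)=:m$. Let $\mathbb P(Z_j=1)=1/2$, and let $\mathbb P(Z_i\ne z_i)=\varepsilon$ for $i\ne j$. Take $t=-a_j$ when $j\in\mathcal S$, and $t=0$ otherwise. Then $\hat p=1/2$ on $\{M=m,Z_j=0\}$. This event has probability at least $(1-\varepsilon)^{n-1}/2$, whereas $\{M=m,Z_j=1\}$ has probability at most $(n-1)\varepsilon/2$. Hence $\mathbb P(\hat p\le1/2\mid M=m)\to1$ as $\varepsilon\to0$. ∎

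**Proof of Theorem 2.** (a) Let $U_m=\{z:m\in\mathcal E(z)\}$. By Assumption 2, fixing any coordinates that include all those outside $S_m$ leaves an increasing section of $U_m$. Each $z$ lies in at most $\Gamma$ of the sets $U_m$, so
$$\sum_m\mu(U_m)\le\Gamma\qquad\text{for every probability measure }\mu.\tag{A3}$$

Order $S_m$ by $y_i(1,m)$, breaking ties by index. Let $R_m(z)$ be the largest partial sum of $p-z_i$ in this order, including the empty sum. On $\{M=m\}$ we have $Z\in U_m$. We also have $D(V)\le R_m(Z)$, because every set $\{i:V_i\le u\}$ is an initial segment.

Let $x_m$ be the smallest value in the finite range of $R_m$ with $\Gamma h_{|S_m|}(x_m)\le\alpha$, and omit $m$ if there is none. Since $h$ is nonincreasing,
$$\mathbb P\{\Gamma h_s(D(V))\le\alpha\}\le\sum_m\pi_m,\qquad \pi_m=\mathbb P\{Z\in U_m,\ R_m(Z)\ge x_m\}.$$
We show that $\sum_m\pi_m\le\alpha$ in each design. Write $\nu$ for the law of the BRE.

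*BRE.* The set $\{R_m\ge x_m\}$ is decreasing and depends only on the coordinates in $S_m$. Lemma A1, applied to each section, gives
$$\pi_m\le\nu(U_m)\,Q_{|S_m|}(x_m)\le\nu(U_m)\,\alpha/\Gamma.$$
Sum over $m$ using (A3). If $\Gamma=1$, then $U_m=\{M=m\}$, and the last display is the conditional statement.

*CRE.* The design is $\nu$ conditioned on $\sum_iz_i=np$, an event of probability $\kappa_n$. Once the coordinates outside $S_m$ are fixed, this event fixes the total on $S_m$. Apply Lemma A3 to each section, with one block and any integer $0\le J\le x_m$. This gives
$$\pi_m\le\frac{2\,Q_{|S_m|}(x_m-J)}{(J+1)\kappa_n}\,\nu(U_m).$$
Minimizing over $J$ gives $\pi_m\le\nu(U_m)\alpha/\Gamma$. Sum over $m$ using (A3).

*Stratified experiment.* Put $J_g=\lfloor\sqrt{n_gpq}\rfloor$. By the Cauchy–Schwarz inequality, $\sum_gJ_g\le\frac12\sqrt{Gn}$. Let $R_{m,g}$ be the largest partial sum along the units of $S_m$ in stratum $g$, in the same order as before. Then $R_m\le\sum_gR_{m,g}$.

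Suppose $R_m\ge x_m$, and take $H=\{g:R_{m,g}\ge J_g\}$. Then
$$R_{m,g}\ge J_g\ \text{ for }g\in H,\qquad \sum_{g\in H}R_{m,g}\ge x_m-\sum_{g\notin H}J_g.\tag{A4}$$
So it suffices to bound the probability of $U_m$ and (A4) for each fixed $H\subseteq\{1,\dots,G\}$, and to sum over $H$.

Let $\nu_H$ use the BRE on the strata in $H$ and the original design on the other strata. The actual design is $\nu_H$ conditioned on the stratum totals in $H$, an event of probability $\prod_{g\in H}\kappa_{n_g}$. Fix all coordinates except those of $S_m$ in the strata of $H$. Lemma A3 and (A1) bound the probability in question by
$$6^{|H|}\,\nu_H(U_m)\ \mathbb P\Big\{\sum_{g\in H}R_{m,g}(\xi)\ge x_m-\tfrac12\sqrt{Gn}\Big\}.$$
This bound also holds trivially when $H$ is empty.

Doob's $L^2$ inequality gives $\mathbb ER_{m,g}(\xi)\le2\sqrt{n_gpq}\le\sqrt{n_g}$, so the sum has mean at most $\sqrt{Gn}$. Changing one coordinate changes the sum by at most 1. By Lemma A2(iii), the last probability is at most
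$$\exp\{-2(x_m-\tfrac32\sqrt{Gn})_+^2/n\}\le\frac{\alpha}{7^G\Gamma}.$$
Sum over $m$ using (A3), and then over $H$ using $\sum_H6^{|H|}=7^G$. This gives $\sum_m\pi_m\le\alpha$.

Finally, $D(V)>c$ implies $\Gamma h_s(D(V))\le\alpha$, which gives the second claim in (a).

(b) Under $H_{\preccurlyeq\delta}$, we have $\hat Y_i=V_i$ on $\mathcal T$ and $\hat Y_i\ge V_i$ on $\mathcal C$. Hence $D(\hat Y)\le D(V)$, and (a) applies.

(c) If $s=0$, then $c=0$ in the BRE and CRE. Otherwise, the BRE bound follows from Lemma A2(i). The CRE bound follows from Lemma A2(i) and (A1), with $J=\lfloor\sqrt{npq}\rfloor$. In the stratified experiment,
$$c\le\tfrac32\sqrt{Gn}+\sqrt{\tfrac n2\{G\log7+\log(\Gamma/\alpha)\}}.$$
Each of the three bounds implies (3), because $\log7<2$. ∎

**Proof of Theorem 3.** Work on the event $D(V)\le c$, and let $C(u)=\#\{i\in\mathcal C:V_i\le u\}$. Since $V_i=Y_i$ on $\mathcal T$,
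$$p\,C(u)\le q\,T(u)+c\qquad\text{for all }u.\tag{A5}$$

(a) Let $V_{(j)}$ be the $j$th smallest $V_i$ in $\mathcal C$. Taking $u=V_{(j)}$ in (A5) gives $T(V_{(j)})\ge r_j$. If $r_j\ge1$, it follows that $r_j\le n_{11}$ and $V_{(j)}\ge Y^{\mathrm t}_{(r_j)}$.

Among the $k$ observed controls with the smallest effects, at least $k-j+1$ have $V_i\ge V_{(j)}$. At most $k-j$ observed controls have $Y_i>Y^{\mathrm c}_{(n_{01}-k+j)}$. So some unit $i$ among these $k$ has both $V_i\ge V_{(j)}$ and $Y_i\le Y^{\mathrm c}_{(n_{01}-k+j)}$. The claim follows from $\tau_{(k)}\ge\tau_i=V_i-Y_i$.

(b) By (A5), $C(u)\le\min\{n_{01},\,qT(u)/p\}+c/p$. Substitute this into
$$\bar\tau=\overline y-\frac1{n_{01}}\int_{\underline y}^{\overline y}C(u)\,du-\bar Y^{\mathrm c}$$
and compare with (4). ∎

**Proof of Theorem 4.** (a) Choose $u$ attaining $\Delta$, and let $f_{zi}=\mathbb 1\{M_i(z)=1,\ Y_i(z)\le u\}$. Then
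$$D(Y)\ge\sum_i\{p(1-Z_i)f_{0i}-qZ_if_{1i}\}=npq\Delta-\sum_i(pf_{0i}+qf_{1i})(Z_i-p).$$
The weights $pf_{0i}+qf_{1i}$ lie in $[0,1]$. By Lemma A2(ii), with probability at least $1-\beta$ the right side is at least $npq\Delta-\sqrt{(n/2)\log(1/\beta)}$. By (3) this exceeds $c$, so the test rejects.

For (b) and (c), we compare two random populations, each drawn independently of $Z$.

- In the *null population*, $Y_i(z)=b_i$ for all $z$, where the $b_i$ are independent fair bits. Define the signs $\eta_i(z)=(2z_i-1)(2b_i-1)$. Given $Z$, the vector $\eta(Z)$ is uniform on $\{\pm1\}^n$.
- In the *alternative population*, we draw a sign vector $\eta$ and set $Y_i(1)=(1+\eta_i)/2$ and $Y_i(0)=(1-\eta_i)/2$.

In both cases an observed outcome satisfies $2Y_i-1=(2Z_i-1)\eta_i$. In the alternative, if $M_i(0)=M_i(1)$ for all $i$, then
$$\Delta\ge F_0(0)-F_1(0)=\frac1n\sum_{i\in\mathcal S}\eta_i.\tag{A6}$$
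We also use that a sum $W_k$ of $k$ fair signs has $\mathbb EW_k^2=k$ and $\mathbb EW_k^4\le3k^2$.

(b) Let every unit be observed in both populations. In the alternative, draw $\eta$ uniformly subject to $\sum_i\eta_i\ge\sqrt n/2$. By the Paley–Zygmund inequality for $W_n^2$ and symmetry, this event has probability at least $3/32$ under the uniform law. The likelihood ratio of the data is therefore at most $32/3$, and the average power is at most $11\alpha$. Some realization of the alternative has power at most $11\alpha$, and (A6) gives its gap.

(c) Partition the units into $K$ groups of sizes $k_g\ge n/(2K)$. In the stratified case, use the strata. Call a group's sign vector *favorable* if its sum is positive, or if its sum is zero and its first entry is $+1$. Exactly half of all sign vectors are favorable.

In the null population, let a group be fully observed at $z$ if its part of $\eta(z)$ is favorable, and fully missing otherwise. At most $2^K$ patterns occur. So Assumption 2 holds when $\Gamma\ge2^K$, with $\mathcal E(z)$ the set of all these patterns.

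In the stratified case, redefine the mechanism outside the support of the design. Let a stratum be observed exactly when its assignment is coordinatewise at least some favorable assignment with $n_gp$ treated units. This changes nothing on the support. A stratum's response is now nondecreasing in its own assignments and does not depend on the others. Hence Assumption 1 holds.

In the alternative population, let each group independently be observed with probability $1/2$, whatever the assignment. Draw its signs uniformly from the favorable vectors. Given $Z$, the two constructions produce the same law for the data. The average power under the alternative is therefore at most $\alpha$.

By (A6), $\Delta\ge X=n^{-1}\sum_gX_g$, where the $X_g$ are independent and $X_g$ has the law of $(W_{k_g})_+$. Hölder's inequality gives $\mathbb E|W_k|\ge\sqrt{k/3}$. Consequently
$$\mathbb EX\ge\sqrt{\frac K{24n}},\qquad \operatorname{Var}X\le\frac1{2n}.$$
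Chebyshev's inequality gives $\mathbb P(X<\mathbb EX/2)\le48/K\le1/2$. Thus $\Delta\ge\sqrt{K/(96n)}\ge\frac1{10}\sqrt{K/n}$ with probability at least $1/2$. Some realization in this event has power at most $2\alpha$. ∎

**Proof of Proposition 1.** The first claim follows from the law of large numbers and Theorem 4(a).

For the second, let $X(z)=Y(z)$ if $M(z)=1$, and $X(z)=+\infty$ otherwise. The law of the data depends only on the marginal laws of $X(0)$ and $X(1)$. If $\Delta=0$, then $X(1)$ is stochastically smaller than $X(0)$, so the quantile coupling satisfies $X(1)\le X(0)$.

Under this coupling $M(1)\ge M(0)$, and $Y(1)\le Y(0)$ whenever both are observed. Give each remaining unit two equal potential outcomes, matching its observable one if it has one. The resulting population satisfies monotone missingness and $H_{\preccurlyeq0}$, and it generates the same law for the data. ∎

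**Proof of Proposition 2.** Let $M(\cdot)$ be arbitrary. For $r\in\{0,1\}$, define $M^r(z)=M(z)$ if $\sum_iz_i$ has parity $r$, and $M^r(z)=z$ otherwise.

If $z_i=0$, then one of $z$ and $z+e_i$ does not have parity $r$. So either $M^r_i(z)=0$ or $M^r_i(z+e_i)=1$. In both cases $M^r_i(z+e_i)\ge M^r_i(z)$, and the test has level $\alpha$ under $M^r$.

The mechanisms $M$ and $M^r$ produce the same data on assignments of parity $r$. Under $M$, the probability of rejecting while $\sum_iZ_i$ has parity $r$ is therefore at most $\alpha$. Sum over $r$. If the number treated is fixed, only one parity occurs. ∎

## A3. Proof of Lemma A3

*Step 1: reduction to fair coins.* Generate $\xi$ as follows. Independently mark each coordinate with probability $2\min(p,q)$. Marked coordinates are fair bits. Unmarked coordinates equal 0 if $p<1/2$, and 1 if $p>1/2$. This gives the correct law.

Let $R'_g$ be the largest partial sum of $1-2\xi_i$ along the marked coordinates of $I_g$, including the empty sum. We claim that, given any $\xi$ with $R_g(\xi)\ge J_g$, the event $R'_g\ge J_g$ has conditional probability at least $1/2$.

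Choose an initial segment of $I_g$ with $N_0$ zeros and $N_1$ ones such that $pN_0-qN_1\ge J_g$.

- If $p\le1/2$, then given $\xi$ all ones are marked, and the zeros are marked independently with probability $p/q$. The number of marked zeros in the segment is binomial, with mean at least the integer $N_1+J_g$. By Lemma A2(iv), it is at least $N_1+J_g$ with probability at least $1/2$.
- If $p>1/2$, all zeros are marked, and the ones are marked independently with probability $q/p$. The number of marked ones is binomial, with mean at most the integer $N_0-J_g$. By Lemma A2(iv), it is at most $N_0-J_g$ with probability at least $1/2$.

In either case the marked partial sum at the end of the segment is then at least $J_g$, which proves the claim. Marks in different blocks are independent given $\xi$. So the event $E'=\{\xi\in E,\ R'_g\ge J_g\text{ for all }g\}$ satisfies
$$\mathbb P(E')\ge2^{-L}\,\mathbb P(\xi\in E).\tag{A7}$$

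*Step 2: the chain map.* Condition on the marks, so that the marked coordinates are uniformly distributed. Consider the $\pm1$ walk on the marked coordinates of one block. Suppose its maximum is $\ell\ge1$, first attained at step $\sigma$. The coordinate at that step is 0. Let $\Phi$ change it to 1. This is the map of Greene and Kleitman (1976).

Before step $\sigma$ the new walk agrees with the old one, and at step $\sigma-1$ it equals $\ell-1$. From step $\sigma$ onward it is at most $\ell-2$. Its maximum is therefore $\ell-1$, and $\sigma-1$ is the last time that maximum is attained. Thus $\sigma$ can be recovered from the image, and $\Phi$ is injective. It follows that $\Phi^j$ is defined and injective on walks with maximum at least $j$, and changes exactly $j$ zeros to ones.

*Step 3: counting.* For integers $0\le j_g\le J_g$, apply $\Phi^{j_g}$ in each block $g$ to the elements of $E'$. Each resulting image has the same cardinality as $E'$. The images for different $(j_1,\dots,j_L)$ are disjoint, because their block totals are $k_g+j_g$.

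Every image lies in $A$, because $A$ is increasing. Changing one zero to a one lowers $\sum_gR_g$ by at most 1. So every image also lies in
$$B=\Big\{a:\sum_gR_g(a)\ge x-\sum_gJ_g\Big\}.$$
By uniformity given the marks, and then averaging over the marks,
$$\prod_g(J_g+1)\ \mathbb P(E')\le\mathbb P(\xi\in A\cap B).$$
The set $B$ is decreasing, so Lemma A1 bounds the right side by $\mathbb P(\xi\in A)\,\mathbb P(\xi\in B)$. Combining this with (A7) proves the lemma. ∎
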